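\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,palatino,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Near-linear Size Sketches for Terminal Cuts in Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Khanna, and Nagda (2020) showed that all cuts of a hypergraph on $k$ vertices can be preserved to within a $(1\pm\eps)$-factor by $O(k\log k/\eps^2)$ weighted hyperedges. In many applications the $k$ vertices of interest are only the terminals of a much larger network, and the quantity to be preserved is the minimum cut for each bipartition of the terminals. For arbitrary weights, small representations of these values have been published for restricted inputs such as planar graphs and quasi-bipartite graphs.

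We prove that an expansion condition suffices. Suppose that every set of non-terminals has conductance at least $\phi$, and that each hyperedge contains at most $r$ non-terminals along with any number of terminals. Then, for fixed $\eps,\phi,r$, all terminal cuts can be approximated to within a $(1\pm\eps)$-factor from a sketch with $O(k\log k)$ records. The bound does not depend on the size of the network or on its weights. For graphs we also obtain a $(1\pm\eps)$-approximate vertex sparsifier with polynomially many vertices. The same conclusions follow for expanders with arbitrary terminals, and for graphs whose non-terminals induce a forest. For general graphs we obtain only an additive guarantee.
\end{abstract}

\section{Introduction}

A large network can be compressed by removing edges or by removing vertices. For cuts, the first operation is well understood. Bencz\'ur and Karger~\cite{BK} proved that $O(n\log n/\eps^2)$ reweighted edges preserve every cut of an $n$-vertex graph to within a $(1\pm\eps)$-factor. Kogan and Krauthgamer~\cite{KK} extended this to hypergraphs with a loss that depends on the rank, and Chen, Khanna, and Nagda~\cite{CKN} removed that loss.

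In this work, we study the second operation. We are given a weighted hypergraph $H=(V,E,w)$ and a set $T\subseteq V$ of $k$ \emph{terminals}. Write $\delta(X)$ for the set of hyperedges that meet both $X$ and $V\setminus X$. The \emph{terminal cut function} of $H$ is
\[
f_H(S)=\min\{w(\delta(X)) : X\subseteq V,\ X\cap T=S\},\qquad S\subseteq T.
\]
A \emph{$(1\pm\eps)$-sketch} is a data structure from which every value $f_H(S)$ can be recovered to within a $(1\pm\eps)$-factor. A \emph{$(1\pm\eps)$-approximate vertex sparsifier} is a sketch that is itself a weighted hypergraph $H'$ with terminal set $T$, where the estimate is $f_{H'}(S)$. In both cases the size should depend only on $k$ and $\eps$. Hypergraph cut sparsification is the case $T=V$.

Edge sampling alone does not solve this problem, since $f_H$ is a minimum of sums rather than a sum. For general weighted graphs, the best bounds that we know of in the literature are a table with $2^k$ entries and an exact sparsifier with doubly exponentially many vertices~\cite{HKNR,KRTV}. Much smaller sparsifiers are known for planar graphs~\cite{CT}, and for quasi-bipartite graphs, in which no two non-terminals are adjacent~\cite{AGK,ADKKP}. In the latter case $f_H$ \emph{is} a sum, with one term for each non-terminal. The same holds whenever the non-terminals fall into small components, and then results on sparsifying sums apply~\cite{JLLS}. We show that a near-linear bound also holds when the non-terminals form one arbitrarily large, well-connected structure.

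Let $N=V\setminus T$, let $d_v$ be the total weight of the hyperedges containing $v$, and let $\vol(X)=\sum_{v\in X}d_v$.

\begin{definition}
The hypergraph $H$ is \emph{$\phi$-anchored} if $w(\delta(X))\ge\phi\cdot\vol(X)$ for every $X\subseteq N$. Its \emph{Steiner rank} is $\max_{e\in E}|e\cap N|$.
\end{definition}

\begin{theorem}\label{thm:main}
For any $\eps,\phi\in(0,1]$ and integer $r\ge1$, there is a number
\[
R=\exp\Big(O\Big(\phi^{-2}\eps^{-5}\log\frac{2r}{\phi\eps}\Big)\Big)
\]
such that the following holds for every $\phi$-anchored hypergraph $H$ with $k\ge2$ terminals and Steiner rank at most $r$.
\begin{enumerate}
\item[(a)] $H$ has a $(1\pm\eps)$-sketch consisting of at most $Rk\log k$ records. Each record is a weight together with a rooted tree on at most $R$ nodes. A node stores nothing, a terminal, or the set $e\cap T$ for some $e\in E$.
\item[(b)] If every hyperedge has at most $r$ vertices, then $H$ has a $(1\pm\eps)$-approximate vertex sparsifier with at most $k^R$ vertices. It is a graph if $H$ is.
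\end{enumerate}
\end{theorem}

For a graph and fixed $\eps,\phi$, the sketch thus consists of $O(k\log k)$ weights and terminal names. Quasi-bipartite graphs are $1$-anchored. So is every hypergraph with $T=V$, and since the number of terminals in a hyperedge is unrestricted, part (a) contains the $O(k\log k)$ bound of~\cite{CKN} for fixed $\eps$.

The theorem also applies to several kinds of inputs that are not anchored. We say that $H$ is \emph{forest-like} if every hyperedge with two or more non-terminals is an ordinary edge, and these edges form a forest. The hyperedges that contain terminals are otherwise arbitrary. We say that $H$ is \emph{$(q,\phi)$-clustered} if $V$ has a partition $V_1,\dots,V_q$ such that for every $i$ and $Y\subseteq V_i$, the hyperedges inside $V_i$ that are cut by $Y$ have weight at least $\phi\cdot\min\{\vol(Y),\vol(V_i\setminus Y)\}$. The case $q=1$ is that of an expander.

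\begin{theorem}\label{thm:classes}
Fix $\eps,\phi\in(0,1]$ and $r\ge2$, and let $H$ have $k\ge 2$ terminals and Steiner rank at most $r$.
\begin{enumerate}
\item[(i)] If $H$ is forest-like, it has a $(1\pm\eps)$-sketch with $O(k\log k)$ records.
\item[(ii)] If $H$ is $(q,\phi)$-clustered, it has a $(1\pm\eps)$-sketch with $O((k+q)\log(k+q))$ records.
\item[(iii)] With no further assumption, $H$ has a sketch with $O(k\log k)$ records whose estimate $\tilde f$ satisfies
\[
(1-\eps)f_H(S)\le\tilde f(S)\le(1+\eps)f_H(S)+\eps\min\{\vol(N\cap X),\vol(N\setminus X)\}
\]
for every $S$ and every minimum cut $X$ for $S$.
\end{enumerate}
If all hyperedges have at most $r$ vertices, each guarantee is also achieved by a vertex sparsifier, with $k^{O(1)}$ vertices in (i) and (iii) and $(k+q)^{O(1)}$ vertices in (ii). The hidden constants depend only on $\eps,\phi,r$.
\end{theorem}

These results fall short of the general problem. We do not obtain a small $(1\pm\eps)$-sketch for arbitrary graphs, and Theorem~\ref{thm:main} improves on the table of all values only when $1/\phi$ is less than roughly $\sqrt k$. The constant $R$ is very large, and we do not know whether its exponential form is necessary. We prove existence and do not address the construction time.

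We now sketch the proof of Theorem~\ref{thm:main}. It has three steps. First, we show that a constant number of gradient steps on a smoothed cut objective finds a near-minimum cut for every $S$. Second, we replace the average in each gradient step by an average over a constant number of random hyperedges. The side of each non-terminal is then decided by a random computation tree of constant size, and $f_H$ is approximated by a sum of functions with one term per tree. The main difficulty in these two steps is that $f_H(S)$ may be far smaller than the total weight of $H$. We bound every error in a weighted Euclidean norm whose square is proportional to $f_H(S)$ itself. Third, we sample the terms of the sum. They need not be submodular, but we observe that the balanced weight assignments of~\cite{CKN} can sparsify \emph{arbitrary} bounded functions that vanish on uncut hyperedges.

\smallskip
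\noindent{\bf Related Work:}
Vertex cut sparsifiers were introduced by Moitra~\cite{Moitra}, who obtained an approximation factor of $O(\log k/\log\log k)$ without keeping any non-terminals. Chuzhoy~\cite{Chuzhoy} obtained a constant factor with size polynomial in the total capacity at the terminals, when all capacities are at least one. Our bounds allow arbitrarily small weights. Andoni, Gupta, and Krauthgamer~\cite{AGK} gave polynomial-size $(1+\eps)$-approximate flow sparsifiers for quasi-bipartite graphs, and for cuts the size can be made near-linear~\cite{ADKKP}. Chen and Tan~\cite{CT} gave near-linear sparsifiers for planar graphs. They also constructed contraction-based sparsifiers of size $k^{O(1/\eps^2)}$ for quasi-bipartite graphs; part (b) of Theorem~\ref{thm:main} is a multi-layer result of the same kind, although our sparsifier is a weighted union of contractions. For hypergraphs, Jiang, Huang, Saranurak, and Zhang~\cite{JHSZ} gave vertex sparsifiers that preserve cut values up to a threshold. The error term in Theorem~\ref{thm:classes}(iii) is analogous to the one used for edge sparsifiers by Bansal, Svensson, and Trevisan~\cite{BST}.

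Several ingredients of our proof have appeared before. Cs\'oka and Pongr\'acz~\cite{CP} showed that maximum flows and minimum cuts in bounded-degree networks can be approximated by local algorithms, with an additive error proportional to the size of the network. Gradient methods for flows converge quickly on expanders by the work of Sherman~\cite{Sherman}; see also Li and Saranurak~\cite{LS}. Joining every vertex to a new sink with weight proportional to its degree is a standard device in local flow algorithms~\cite{OZ}. Finally, Section~\ref{sec:sampling} follows the sampling analysis of~\cite{BK,CKN}.

\medskip
\noindent{\bf Organization:}
Section~\ref{sec:prelims} collects notation and the known results that we use. Section~\ref{sec:overview} explains the construction and derives Theorem~\ref{thm:main}(a) from two theorems, which are proved in Sections~\ref{sec:local} and~\ref{sec:sampling}. Section~\ref{sec:rest} proves Theorem~\ref{thm:main}(b) and Theorem~\ref{thm:classes}.

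\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

Hyperedges have at least two vertices and positive rational weights. Real weights can be rounded with an arbitrarily small relative error. We discard isolated non-terminals. For a hyperedge $e$, we write $e_N=e\cap N$ and $e_T=e\cap T$. For $u\in\R^N$, the restriction of $u$ to $e_N$ is $u_e$. We use $|\cdot|$ for the Euclidean norm of a vector, and equip $\R^N$ with
\[
\langle u,u'\rangle=\sum_{v\in N}d_vu_vu'_v,\qquad \|u\|^2=\langle u,u\rangle=\sum_{e\in E}w_e|u_e|^2 .
\]

Every terminal cut function is symmetric and vanishes on the empty set. It is also submodular, because the union and intersection of cuts for $S$ and $S'$ are cuts for $S\cup S'$ and $S\cap S'$.

\begin{lemma}[Corollary 1.2 in~\cite{JLLS}]\label{lem:jlls}
Let $f_1,\dots,f_m:2^T\to\R_{\ge0}$ be symmetric submodular functions that vanish on the empty set, and let $0<\eta<1$. There are weights $a_i\ge0$, of which $O(\eta^{-2}k\log(k/\eta)(\log k)^{2.5})$ are nonzero, such that $\sum_ia_if_i$ is within a $(1\pm\eta)$-factor of $\sum_if_i$ on every set.
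\end{lemma}

The next bound is a consequence of Bernstein's inequality.

\begin{lemma}\label{lem:chernoff}
Let $Y$ be a sum of independent random variables with values in $[0,b]$. If $M\ge\E Y$, $M>0$, and $0<\theta\le1$, then $\Pr(|Y-\E Y|\ge\theta M)\le2\exp(-\theta^2M/(3b))$.
\end{lemma}

\subsection{Edge Strengths and Balanced Assignments}

Let $G$ be a multigraph on $k$ vertices with edge weights $\omega_G\ge0$. A \emph{$\lambda$-strong component} is a maximal vertex set that induces a subgraph with minimum cut at least $\lambda$. The \emph{strength} $\sigma(j)$ of an edge $j$, possibly of weight zero, is the largest $\lambda$ for which both of its endpoints lie in one $\lambda$-strong component.

\begin{lemma}[\cite{BK}]\label{lem:strength}
The $\lambda$-strong components partition the vertices, and the partition becomes finer as $\lambda$ grows. The sum of $\omega_G(j)/\sigma(j)$ over the edges of positive weight is at most $k-1$.
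\end{lemma}

\begin{lemma}[\cite{Karger}]\label{lem:counting}
If $G$ has minimum cut $c>0$, then for every integer $\alpha\ge1$ it has at most $k^{2\alpha}$ cuts of weight at most $\alpha c$.
\end{lemma}

\begin{lemma}[Theorem 3 in~\cite{CKN}, with $\gamma=2$]\label{lem:balance}
Given an unweighted multi-hypergraph, form a multigraph $G$ by replacing each hyperedge with its own clique. The edges of $G$ can be given nonnegative weights so that each clique has total weight $1$, and every positive-weight edge in a clique has strength at most twice the smallest strength in that clique.
\end{lemma}

\subsection{Proximal Maps}

We use the following standard facts; see, for instance,~\cite{PB}. Let $g:\R^m\to\R$ be convex and let $\mu>0$. The Moreau envelope of $g$ is
\[
h(y)=\min_{y'}\Big\{g(y')+\frac{|y'-y|^2}{2\mu}\Big\}.
\]
The minimizer $p(y)$ is unique, and $|p(y)-p(y')|\le|y-y'|$. The function $h$ is convex and differentiable. Its gradient $(y-p(y))/\mu$ is $(1/\mu)$-Lipschitz and is a subgradient of $g$ at $p(y)$.

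\section{Construction of Near-linear Size Sketches}\label{sec:overview}

\subsection{Overview of Our Approach}

There are two natural ways to turn $f_H$ into a sum. One can attach each non-terminal to a random terminal, or one can break the non-terminals into small components. The examples below show that neither suffices, even for anchored graphs.

\begin{example}
Join one non-terminal to three terminals by unit edges. Each terminal can be separated from the other two at cost $1$. If the non-terminal is merged with a random terminal, the three singleton cuts have average expected cost $4/3$.
\end{example}

\begin{example}
Let the non-terminals induce a $3$-regular expander, and join each of them to some terminal by a unit edge. The graph is $1/4$-anchored. Breaking the expander into small components requires deleting a constant fraction of its edges, which changes the cuts by a constant factor in general.
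\end{example}

We use the random terminal only as a first guess, and then improve the guess in rounds. In each round a non-terminal samples a few of its hyperedges, looks at the previous guesses of their vertices, and moves slightly toward them. Every such lookup uses fresh randomness. The computation therefore unfolds into a tree, and no edge has to be deleted.

Once its tree has been sampled, the value of a non-terminal depends on $S$ only through the terminals in the tree. We call a hyperedge of $H$, together with one tree for each of its non-terminals, a \emph{record}. A record contributes nothing if all its terminals are on one side of $S$. It can therefore be treated as a hyperedge on $T$ with an unusual splitting function.

\subsection{Construction of the Sketch}

We fix the following parameters for the rest of the paper:
\begin{gather*}
\eta=\frac1{\lceil100/\eps\rceil},\qquad L=\lceil1/\phi\rceil,\qquad \mu=\frac{\eta^4}{L},\qquad t=\frac{L^2}{\eta^5},\qquad B=\frac{3L}{\eta},\\
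s=\frac{16t^2B}{\eta^2\mu},\qquad R_0=(sr)^{t+2}.
\end{gather*}
Here $\mu$ is the step size, $t$ is the number of rounds, and $s$ is the number of samples per round. Both $t$ and $s$ are integers, and $\log R_0=O(\phi^{-2}\eps^{-5}\log(2r/(\phi\eps)))$.

We say that $S$ \emph{splits} a set $K\subseteq T$ if $K$ meets both $S$ and $T\setminus S$. A \emph{splitting function} on $K$ is a function $\xi:2^T\to[0,1]$ such that $\xi(S)$ depends only on $S\cap K$, and $\xi(S)=0$ unless $S$ splits $K$. The first theorem, proved in Section~\ref{sec:local}, eliminates the non-terminals.

\begin{theorem}\label{thm:local}
Let $H$ be $\phi$-anchored with Steiner rank at most $r$. There is a finite family of records $\omega$, each with a positive rational weight $c_\omega$ and a tree on at most $(r+1)R_0$ nodes. The tree determines a set $K_\omega\subseteq T$ and a splitting function $\xi_\omega$ on $K_\omega$. For every $S\subseteq T$,
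\begin{gather}
f_H(S)\le\sum_\omega c_\omega\xi_\omega(S)\le(1+50\eta)f_H(S),\label{eq:approx}\\
\sum_{\omega:\,S\text{ splits }K_\omega}c_\omega\le R_0\,f_H(S).\label{eq:dom}
\end{gather}
\end{theorem}

The second theorem, proved in Section~\ref{sec:sampling}, reduces the number of records. It places no restriction on the sizes of the sets.

\begin{theorem}\label{thm:sampling}
Let $\xi_\omega$ be finitely many splitting functions on sets $K_\omega\subseteq T$, with positive rational weights $c_\omega$. For any $0<\theta\le1$, there are weights $\tilde c_\omega\ge0$, of which $O(k\log k/\theta^2)$ are nonzero, such that for every $S\subseteq T$,
\[
\Big|\sum_\omega(\tilde c_\omega-c_\omega)\xi_\omega(S)\Big|\le\theta\sum_{\omega:\,S\text{ splits }K_\omega}c_\omega .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Theorem~\ref{thm:sampling} with $\theta=\eta/R_0$ to the records of Theorem~\ref{thm:local}. We store the $O(R_0^2\eta^{-2}k\log k)$ records with nonzero weight, and answer the query $S$ with $\sum_\omega\tilde c_\omega\xi_\omega(S)$. By~\eqref{eq:dom}, sampling changes the sum by at most $\eta f_H(S)$. By~\eqref{eq:approx}, the answer lies between $(1-\eta)f_H(S)$ and $(1+51\eta)f_H(S)$. Taking $R$ to be a sufficiently large constant power of $R_0$ completes the proof.
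\end{proof}

\section{Eliminating the Non-terminals}\label{sec:local}

In this section, we prove Theorem~\ref{thm:local}. For the analysis we fix a query $S$, with indicator vector $x\in\{0,1\}^T$. We write $f=f_H(S)$, fix a minimum cut $X$ for $S$, and let $z\in\{0,1\}^N$ be the indicator vector of $X\cap N$. The records and their weights will not depend on $S$.

\subsection{The Initial Guess}

The following claim is the only place where we use that $H$ is anchored.

\begin{claim}\label{cla:anchor}
There are rational probability distributions $\pi_v$ on $T$, for $v\in N$, such that for every $Y\subseteq V$,
\[
\sum_{v\in N}d_v\Pr_{a\sim\pi_v}\big(Y\text{ contains exactly one of }v,a\big)\le L\,w(\delta(Y)).
\]
\end{claim}

\begin{proof}
We use the usual flow network of a hypergraph. Each hyperedge $e$ becomes an arc $e^-\to e^+$ of capacity $Lw_e$, with arcs $v\to e^-$ and $e^+\to v$ of infinite capacity for all $v\in e$. We add a source with an arc of capacity $d_v$ to each $v\in N$, and treat every terminal as a sink.

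Consider a cut of finite capacity, and let $Z\subseteq N$ be the set of vertices of $H$ on its source side. The cut contains the arc $e^-\to e^+$ for every $e\in\delta(Z)$. Its capacity is therefore at least $\vol(N\setminus Z)+Lw(\delta(Z))\ge\vol(N)$. So there is a rational flow that saturates all arcs leaving the source.

Decompose this flow into paths, and let $\pi_v(a)$ be the fraction of the $d_v$ units starting at $v$ that end at $a$. A path whose ends are separated by $Y$ passes through some hyperedge of $\delta(Y)$. These hyperedges carry at most $Lw(\delta(Y))$ units in total.
\end{proof}

We define the initial guess by $u^0_v=\E_{a\sim\pi_v}x_a$. Jensen's inequality and Claim~\ref{cla:anchor} with $Y=X$ give
\begin{equation}\label{eq:start}
\|u^0-z\|^2\le\sum_{v\in N}d_v\,\E_{a\sim\pi_v}(x_a-z_v)^2\le Lf .
\end{equation}

\subsection{Improving the Guess}

For $y\in\R^{e_N}$, assign the values $y$ to $e_N$ and the values $x$ to $e_T$. Let $g_e(y)$ be the largest of these values minus the smallest. The function $g_e$ is convex, nonnegative, and $1$-Lipschitz in each coordinate. Let $h_e$ and $p_e$ be its Moreau envelope and proximal map with parameter $\mu$, and set
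\[
g(u)=\sum_{e}w_eg_e(u_e),\qquad h(u)=\sum_ew_eh_e(u_e).
\]
Then $0\le h(z)\le g(z)=f$. For $u\in[0,1]^N$, the vertices whose value exceeds a uniformly random threshold in $(0,1)$ form a cut for $S$, and its expected weight is $g(u)$. Hence
\begin{equation}\label{eq:threshold}
g(u)\ge f\qquad\text{for all }u\in[0,1]^N .
\end{equation}

\begin{claim}\label{cla:prox}
For every hyperedge $e$ and all $y,y'\in\R^{e_N}$:
\begin{enumerate}
\item Every coordinate of $p_e(y)-y$ has absolute value at most $\mu$, and $|p_e(y)-y|^2\le2\mu h_e(y)$.
\item If $y$ has coordinates in $[0,1]$, then so does $p_e(y)$. If $g_e(y)=0$, then $p_e(y)=y$.
\item $\sqrt{h_e(y)}\le\sqrt{h_e(y')}+|y-y'|/\sqrt{2\mu}$.
\end{enumerate}
\end{claim}

\begin{proof}
The vector $(y-p_e(y))/\mu$ is a subgradient of $g_e$, so its coordinates lie in $[-1,1]$. The second bound in part 1 holds because $g_e\ge0$. For part 2, clipping a vector to $[0,1]$ increases neither $g_e$ nor the distance to $y$, and the minimizer is unique. If $g_e(y)=0$, then $y$ attains the value $0$. For part 3, note that $\sqrt{h_e(y)}$ is the minimum over $y''$ of the length of the vector $\big(\sqrt{g_e(y'')},\,(y''-y)/\sqrt{2\mu}\big)$, and apply the triangle inequality.
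\end{proof}

Starting from $u^0$, we iterate the rule
\begin{equation}\label{eq:update}
u^{j+1}_v=\sum_{e\ni v}\frac{w_e}{d_v}\,p_e(u^j_e)_v .
\end{equation}
This is the gradient step $u^{j+1}=u^j-\mu\nabla h(u^j)$, where the gradient is taken with respect to $\langle\cdot,\cdot\rangle$.

\begin{claim}\label{cla:descent}
We have $h(u^t)\le(1+\eta/2)f$. For every $0\le j\le t$, we have $\|u^j-z\|^2\le Bf$ and $2\mu h(u^j)\le4Bf$.
\end{claim}

\begin{proof}
Each $\nabla h_e$ is $(1/\mu)$-Lipschitz. Summing the resulting quadratic upper bounds with weights $w_e$ gives
\[
h(u')\le h(u)+\langle\nabla h(u),u'-u\rangle+\frac{\|u'-u\|^2}{2\mu}.
\]
Writing $D=\nabla h(u^j)$, we get $h(u^{j+1})\le h(u^j)-\mu\|D\|^2/2$. In particular, $h(u^j)$ is non-increasing in $j$. By convexity,
\[
h(u^{j+1})\le h(z)+\langle D,u^j-z\rangle-\frac\mu2\|D\|^2\le f+\frac{\|u^j-z\|^2-\|u^{j+1}-z\|^2}{2\mu}.
\]
Summing over $j<t$, and using~\eqref{eq:start} and $\mu t=L/\eta$, gives $h(u^t)\le f+Lf/(2\mu t)=(1+\eta/2)f$.

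Since $h\ge0$, the same inequality shows that $\|u^j-z\|^2$ grows by at most $2\mu f$ in each step. It therefore stays below $Lf+2\mu tf\le Bf$. Finally, part 3 of Claim~\ref{cla:prox} and Minkowski's inequality give
\[
\sqrt{2\mu h(u^j)}\le\sqrt{2\mu h(z)}+\|u^j-z\|\le\sqrt{2\mu f}+\sqrt{Bf}\le2\sqrt{Bf}.\qedhere
\]
\end{proof}

A small value of $h$ does not by itself give a small cut, since $h$ charges very little for small differences. To remove these differences, we push values near $0$ and $1$ to the endpoints. Define $\psi:[0,1]\to[0,1]$ to be $0$ on $[0,\eta]$, to be $1$ on $[1-\eta,1]$, and to be linear in between. We apply $\psi$ to vectors coordinatewise.

\begin{claim}\label{cla:round}
For every $u\in[0,1]^N$,
\[
g(\psi(u))\le\frac1{1-2\eta}\Big(h(u)+\frac{4\mu}{\eta^2}\|u-z\|^2\Big).
\]
\end{claim}

\begin{proof}
Fix $e$ and let $y=p_e(u_e)$. The function $\psi$ is $1/(1-2\eta)$-Lipschitz and fixes the terminal values $0$ and $1$. Hence $g_e(\psi(y))\le g_e(y)/(1-2\eta)\le h_e(u_e)/(1-2\eta)$. Moreover,
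\[
g_e(\psi(u_e))\le g_e(\psi(y))+\sum_{v\in e_N}|\psi(u_v)-\psi(y_v)| .
\]
By Claim~\ref{cla:prox}, each term of the sum is at most $\mu/(1-2\eta)$. If $|u_v-z_v|\le\eta/2$, then the term is zero: since $\mu\le\eta/2$, both $u_v$ and $y_v$ are within $\eta$ of $z_v\in\{0,1\}$. In all cases the term is at most
\[
\frac{\mu}{1-2\eta}\cdot\frac{4(u_v-z_v)^2}{\eta^2}.
\]
Summing over $e$ with weights $w_e$ proves the claim.
\end{proof}

\subsection{Random Computation Trees}

We now sample the averages that define $u^0,\dots,u^t$. For $v\in N$, a random \emph{level-$j$ tree} for $v$ and its \emph{value} are defined as follows.
\begin{itemize}
\item The root is a \emph{vertex node} for $v$, of level $j$.
\item If $j=0$, the root has $s$ children, which are independent terminals drawn from $\pi_v$. We call them \emph{anchor nodes}. The value is the average of $x$ over them.
\item If $j\ge1$, the root has $s$ children, which are independent hyperedges containing $v$, where $e$ is drawn with probability $w_e/d_v$. We call them \emph{hyperedge nodes}. Below a hyperedge node $e$, we attach a fresh level-$(j-1)$ tree for each vertex of $e_N$, listing the tree for $v$ first. If $Y\in\R^{e_N}$ is the vector of their values, the node outputs $p_e(Y)_v$. The value is the average of the $s$ outputs.
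\end{itemize}
All values lie in $[0,1]$ by Claim~\ref{cla:prox}. The distribution of the tree does not depend on $S$. Since $g_e$ is symmetric in its coordinates, the value can be computed from $S$, the shape of the ordered tree, the anchors, and the sets $e_T$. The names of the non-terminals are not needed.

Let $U^j\in[0,1]^N$ be the vector of values of independent level-$j$ trees, one for each $v\in N$.

\begin{claim}\label{cla:error}
$\E\|U^t-u^t\|^2\le\eta^2\mu f$.
\end{claim}

\begin{proof}
Let $\Delta_j=(\E\|U^j-u^j\|^2)^{1/2}$. The value $U^0_v$ is an average of $s$ independent samples with mean $u^0_v$, each of variance at most $\E_{a\sim\pi_v}(x_a-z_v)^2$. So $\Delta_0^2\le Lf/s$ by~\eqref{eq:start}.

Next consider a level-$(j+1)$ tree for $v$. Let $e^1,\dots,e^s$ be the children of its root, and let $Y^1,\dots,Y^s$ be the vectors of values below them. Write $U^{j+1}_v-u^{j+1}_v=\alpha_v+\beta_v$, where
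\[
\alpha_v=\frac1s\sum_{i=1}^s\big(p_{e^i}(Y^i)_v-p_{e^i}(u^j_{e^i})_v\big),\qquad
\beta_v=\frac1s\sum_{i=1}^sp_{e^i}(u^j_{e^i})_v-u^{j+1}_v .
\]
Given $e^i=e$, the vector $Y^i$ has the distribution of $U^j_e$. By Jensen's inequality and the nonexpansiveness of $p_e$,
\[
\E\|\alpha\|^2\le\sum_{v}\sum_{e\ni v}w_e\,\E\big(p_e(U^j_e)_v-p_e(u^j_e)_v\big)^2\le\sum_ew_e\,\E|U^j_e-u^j_e|^2=\Delta_j^2 .
\]
By~\eqref{eq:update}, $\beta_v$ is the error of an average of $s$ independent unbiased samples. The variance of one sample is at most its mean square distance from $u^j_v$. Claims~\ref{cla:prox} and~\ref{cla:descent} then give
\[
\E\|\beta\|^2\le\frac1s\sum_ew_e|p_e(u^j_e)-u^j_e|^2\le\frac{2\mu h(u^j)}s\le\frac{4Bf}s .
\]
Thus $\Delta_{j+1}\le\Delta_j+2\sqrt{Bf/s}$, and so $\Delta_t\le2(t+1)\sqrt{Bf/s}\le4t\sqrt{Bf/s}$. The claim follows from the choice of $s$.
\end{proof}

\begin{lemma}\label{lem:expected}
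$f\le\E\,g(\psi(U^t))\le(1+50\eta)f$.
\end{lemma}

\begin{proof}
The lower bound is~\eqref{eq:threshold}. By part 3 of Claim~\ref{cla:prox}, Minkowski's inequality, and Claims~\ref{cla:descent} and~\ref{cla:error},
\[
\sqrt{\E\,h(U^t)}\le\sqrt{h(u^t)}+\sqrt{\frac{\E\|U^t-u^t\|^2}{2\mu}}\le\Big(\sqrt{1+\eta/2}+\frac\eta{\sqrt2}\Big)\sqrt f\le(1+\eta)\sqrt f .
\]
So $\E\,h(U^t)\le(1+3\eta)f$. We also have $\E\|U^t-z\|^2\le2Bf+2\eta^2\mu f\le3Bf$. Since $12\mu B/\eta^2=36\eta$, Claim~\ref{cla:round} gives
\[
\E\,g(\psi(U^t))\le\frac{1+39\eta}{1-2\eta}\,f\le(1+50\eta)f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
A record $\omega$ consists of a root hyperedge node $e\in E$, with one possible level-$t$ tree below it for each $v\in e_N$. Its weight $c_\omega$ is $w_e$ times the product of the probabilities of these trees. If $Y$ is the vector of their values on the query $S$, we set $\xi_\omega(S)=g_e(\psi(Y))\in[0,1]$. Then $\sum_\omega c_\omega\xi_\omega(S)=\E\,g(\psi(U^t))$, so~\eqref{eq:approx} follows from Lemma~\ref{lem:expected}. A record has at most $\sum_{i=0}^{t+1}(sr)^i\le R_0$ hyperedge and anchor nodes, and at most $rR_0$ vertex nodes.

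Let $K_\omega$ consist of all anchors in $\omega$ and all terminals in its hyperedge nodes. The value $\xi_\omega(S)$ depends only on $S\cap K_\omega$. If $x$ is constant on $K_\omega$, then by part 2 of Claim~\ref{cla:prox}, every value in the record equals that constant, and $\xi_\omega(S)=0$. So $\xi_\omega$ is a splitting function on $K_\omega$.

It remains to prove~\eqref{eq:dom}. Call a hyperedge node \emph{bad} if its hyperedge is in $\delta(X)$. Call an anchor node bad if $X$ separates it from the vertex at its parent. If $\omega$ has no bad node, then all vertices occurring in $\omega$ lie on one side of $X$, and $S$ does not split $K_\omega$. It therefore suffices to bound the \emph{mass} of the bad nodes, where a node in $\omega$ has mass $c_\omega$ and we sum over all records.

The root nodes labelled $e$ have mass $w_e$, so the level-$t$ vertex nodes for $v$ have mass $d_v$. Suppose that for some $j\ge1$ and every $v$, the level-$j$ vertex nodes for $v$ have mass at most $(sr)^{t-j}d_v$. Then the hyperedge nodes labelled $e$ whose parent has level $j$ have mass at most
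\[
\sum_{v\in e_N}(sr)^{t-j}d_v\cdot s\,\frac{w_e}{d_v}\le(sr)^{t-j+1}w_e .
\]
Summing over $e\ni v$ shows that the level-$(j-1)$ vertex nodes for $v$ have mass at most $(sr)^{t-j+1}d_v$. By induction, these bounds hold at every level.

The bad hyperedge nodes thus have mass at most $\sum_{i=0}^t(sr)^if\le(sr)^{t+1}f$. By Claim~\ref{cla:anchor}, the bad anchor nodes have mass at most $s(sr)^tLf$. Since $s\ge2L$, the total is at most $R_0f$.
\end{proof}

\section{Sampling Arbitrary Splitting Functions}\label{sec:sampling}

In this section, we prove Theorem~\ref{thm:sampling}. We use the sampling distribution of~\cite{CKN}. Its analysis takes a union bound over all bipartitions of certain vertex sets in an auxiliary graph, and for this reason it does not depend on the form of the splitting functions.

We discard the terms with $|K_\omega|\le1$, which are identically zero. By scaling and making copies, we may assume that all $c_\omega$ equal $1$. Let $Q(S)$ be the number of sets $K_\omega$ split by $S$. Apply Lemma~\ref{lem:balance} to the sets $K_\omega$ to obtain a weighted multigraph $G$ on $T$. Each clique has total weight $1$, so
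\begin{equation}\label{eq:graphcut}
\omega_G(\delta_G(S))\le Q(S).
\end{equation}
Let $\kappa_\omega>0$ be the smallest strength in the clique of $K_\omega$, and let $\rho=1080\,\theta^{-2}\ln k$. We keep each $\omega$ independently with probability $P_\omega=\min\{1,\rho/\kappa_\omega\}$. If it is kept, it receives the weight $\tilde c_\omega=1/P_\omega$.

\begin{claim}\label{cla:size}
With probability at least $1/2$, at most $4\rho k$ terms are kept.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:balance}, $1/\kappa_\omega$ is at most twice the sum of $\omega_G(j)/\sigma(j)$ over the positive-weight edges $j$ in the clique of $K_\omega$. By Lemma~\ref{lem:strength}, $\sum_\omega P_\omega\le2\rho k$. The claim follows from Markov's inequality.
\end{proof}

Terms with $\kappa_\omega<\rho$ are always kept and cause no error. For $i\ge0$, let $\lambda_i=2^i\rho$. If $\lambda_i\le\kappa_\omega<2\lambda_i$, then $K_\omega$ lies inside a single $\lambda_i$-strong component $A$, and we place $\omega$ in the \emph{group} $(i,A)$. Let $G_{i,A}$ be the graph on $A$ in which each positive-weight edge $j$ of $G[A]$ has the new weight $\omega_G(j)\lambda_i/\sigma(j)$.

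\begin{claim}\label{cla:mincut}
Every cut of $G_{i,A}$ has weight at least $\lambda_i$.
\end{claim}

\begin{proof}
Fix a cut of $A$. Among the positive-weight edges crossing it, choose one of the largest strength $\sigma^*\ge\lambda_i$. The $\sigma^*$-strong component containing this edge lies in $A$ and is split by the cut. Hence the crossing edges have original weight at least $\sigma^*$. Each of them has strength at most $\sigma^*$, so its weight is multiplied by at least $\lambda_i/\sigma^*$.
\end{proof}

Let $a_{i,A}(S)$ be the weight of the cut defined by $S\cap A$ in $G_{i,A}$. Let $m_{i,A}(S)$ and $\tilde m_{i,A}(S)$ be the sums of $\xi_\omega(S)$ and of $\tilde c_\omega\xi_\omega(S)$ over the group $(i,A)$.

\begin{claim}\label{cla:groups}
With probability at least $3/4$, for every group $(i,A)$ and every $S\subseteq T$,
\[
|\tilde m_{i,A}(S)-m_{i,A}(S)|\le\frac\theta3\big(m_{i,A}(S)+a_{i,A}(S)\big).
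\]
\end{claim}

\begin{proof}
Fix a group. Both sides depend only on $S\cap A$, and both are zero if $S$ does not split $A$. Otherwise let $\alpha=\lceil a_{i,A}(S)/\lambda_i\rceil$. By Claim~\ref{cla:mincut}, $a_{i,A}(S)\ge\alpha\lambda_i/2$.

The sum $\tilde m_{i,A}(S)$ has mean $m_{i,A}(S)$, and its terms are independent and lie in $[0,2\lambda_i/\rho]$. By Lemma~\ref{lem:chernoff}, the inequality fails for this $S\cap A$ with probability at most
\[
2\exp\Big(-\frac{\theta^2}{9}\cdot\frac{\alpha\lambda_i}{2}\cdot\frac{\rho}{6\lambda_i}\Big)=2k^{-10\alpha}.
\]
By Lemma~\ref{lem:counting} and Claim~\ref{cla:mincut}, at most $2k^{2\alpha}$ subsets of $A$ have a given value of $\alpha$. So the group fails with probability at most $\sum_{\alpha\ge1}4k^{-8\alpha}\le8k^{-8}$.

Each $\kappa_\omega$ is the strength of some pair of terminals, so at most $k^2$ values of $i$ occur. Each has at most $k$ components. The total failure probability is therefore at most $8k^{-5}\le1/4$.
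\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
With positive probability, the events of Claims~\ref{cla:size} and~\ref{cla:groups} both hold. Fix such an outcome and a set $S$. Since each $\xi_\omega$ is a splitting function, $\sum_{i,A}m_{i,A}(S)\le Q(S)$. An edge $j$ belongs to at most one graph $G_{i,A}$ for each $i$, and only when $\lambda_i\le\sigma(j)$. Its new weights therefore sum to at most
\[
\omega_G(j)\sum_{i:\,\lambda_i\le\sigma(j)}\frac{\lambda_i}{\sigma(j)}\le2\omega_G(j).
\]
By~\eqref{eq:graphcut}, $\sum_{i,A}a_{i,A}(S)\le2Q(S)$. Summing Claim~\ref{cla:groups} over all groups bounds the total error by $\theta Q(S)$.
\end{proof}

\section{Vertex Sparsifiers and Inputs That Are Not Anchored}\label{sec:rest}

In this section, we complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:classes}. We first use the computation trees to decide which non-terminals to merge.

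\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Draw an independent level-$t$ tree for each $v\in N$, and let $\Omega$ denote the outcome. The \emph{type} of $v$ is its ordered tree with the names of non-terminals erased. A type is determined by listing its hyperedge and anchor nodes in preorder, where a hyperedge node is described by $|e_N|$ and $e_T$. There are at most $R_0$ such nodes and $|e|\le r$, so there are $k^{O(rR_0)}$ possible types.

Let $H_\Omega$ be obtained from $H$ by merging non-terminals of the same type. Merging cannot decrease a terminal cut, so $f_{H_\Omega}\ge f_H$. For every query $S$, vertices of the same type have the same value. Thus $\psi(U^t)$ is a fractional cut of $H_\Omega$, and~\eqref{eq:threshold} applied to $H_\Omega$ gives $f_{H_\Omega}(S)\le g(\psi(U^t))$. By Lemma~\ref{lem:expected},
\[
f_H(S)\le\sum_\Omega\Pr(\Omega)f_{H_\Omega}(S)\le(1+50\eta)f_H(S)\qquad\text{for all }S .
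\]
The middle expression is a finite sum of symmetric submodular functions. By Lemma~\ref{lem:jlls}, it is within a $(1\pm\eta)$-factor of a nonnegative combination of $O(\eta^{-2}k\log(k/\eta)(\log k)^{2.5})$ of the functions $f_{H_\Omega}$.

Take disjoint copies of the selected hypergraphs, scale each by its coefficient, and identify their terminals. The terminal cut function of the result is exactly this combination. Since $(1+\eta)(1+50\eta)\le1+\eps$, we obtain a $(1\pm\eps)$-approximate vertex sparsifier. It has at most $k^R$ vertices when $R$ is a sufficiently large constant power of $R_0$.
\end{proof}

To prove Theorem~\ref{thm:classes}, we modify the input so that it becomes anchored. For forests, we contract each edge that is nearly as heavy as the hyperedges below it.

\begin{lemma}\label{lem:forest}
Let $H$ be forest-like and let $0<\gamma<1$. By merging non-terminals of $H$, one can obtain a $(\gamma/2)$-anchored hypergraph $H'$ of Steiner rank at most $2$ with $f_H\le f_{H'}\le f_H/(1-\gamma)$.
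\end{lemma}

\begin{proof}
Root each tree of the forest. Let $c_v$ be the weight of the edge from $v$ to its parent, with $c_v=0$ at a root. Initially each non-terminal $v$ is a cluster $C_v=\{v\}$. We process children before parents. When $v$ is processed, let $b_v$ be the total weight of the hyperedges that meet $C_v$ and are not contained in it, excluding the parent edge of $v$. If $v$ has a parent and $c_v\ge(1-\gamma)b_v$, we add $C_v$ to the cluster of the parent and call $v$ \emph{merged}. Otherwise $C_v$ is a \emph{final} cluster with \emph{top} $v$. Let $H'$ be obtained by contracting the final clusters.

We first show that $H'$ is anchored. A final cluster with top $v$ has $c_v\le(1-\gamma)b_v$, and its degree is $b_v+c_v\le2b_v$. Let $Z$ be a set of final clusters, and consider the sum of $b_v-c_v$ over their tops. An edge joining two clusters of $Z$ contributes once with each sign. Every other hyperedge that contributes positively is cut by $Z$ and contributes once. Hence
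\[
w(\delta_{H'}(Z))\ge\sum_{v}(b_v-c_v)\ge\gamma\sum_vb_v\ge\frac\gamma2\,\vol_{H'}(Z).
\]

Clearly $f_{H'}\ge f_H$. For the other direction, let $X$ be a minimum cut for $S$ in $H$. Obtain $X'$ by moving each final cluster to the side of its top. Let $W$ be the set of merged vertices whose parent edge is cut by $X$, and that have no other such vertex above them in the same final cluster. Every vertex that changes sides lies in $C_v$ for some $v\in W$. So every hyperedge cut by $X'$ but not by $X$ is counted in $b_v$ for some $v\in W$. The parent edges of the vertices of $W$ are cut by $X$ but not by $X'$. Therefore
\[
w(\delta(X'))\le w(\delta(X))+\sum_{v\in W}(b_v-c_v)\le w(\delta(X))+\frac\gamma{1-\gamma}\sum_{v\in W}c_v\le\frac{w(\delta(X))}{1-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
For (i), apply Lemma~\ref{lem:forest} with $\gamma=\eps/5$, so that $1/(1-\gamma)\le1+\eps/4$. Then apply Theorem~\ref{thm:main} to $H'$ with accuracy $\eps/4$.

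For (ii) and (iii), let $V_1,\dots,V_q$ be a partition of $V$, let $N_i=V_i\cap N$, and let $\gamma\in(0,1]$ be rational. Form $H_\gamma$ by adding $q$ new terminals $b_1,\dots,b_q$ and, for every $v\in N_i$, an edge $\{v,b_i\}$ of weight $\gamma d_v$. In $H_\gamma$, a set $Z\subseteq N$ has cut weight at least $\gamma\vol(Z)$ and volume $(1+\gamma)\vol(Z)$, where $\vol$ refers to $H$. So $H_\gamma$ is $(\gamma/2)$-anchored, and Theorem~\ref{thm:main} applies to it with $k+q$ terminals.

We answer a query $S\subseteq T$ with the smallest estimate over all $2^q$ placements of the new terminals. In the case of a vertex sparsifier, this amounts to treating them as non-terminals. The answer approximates
\[
f^\gamma(S)=\min_{X\subseteq V,\ X\cap T=S}\Big\{w(\delta(X))+\gamma\sum_{i=1}^q\min\{\vol(N_i\cap X),\vol(N_i\setminus X)\}\Big\},
\]
which is at least $f_H(S)$.

If $H$ is $(q,\phi)$-clustered with this partition, the sum over $i$ is at most $w(\delta(X))/\phi$, and hence $f^\gamma\le(1+\gamma/\phi)f_H$. Taking $\gamma\in[\eps\phi/8,\eps\phi/4]$ and accuracy $\eps/4$ proves (ii). Taking $q=1$, $\gamma\in[\eps/4,\eps/2]$, and accuracy $\eps$ proves (iii).
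\end{proof}

\end{document}
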